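\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Inn}{\overline{\mathrm{Inn}}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\|#1\|}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

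\begin{document}
\title[A question of Elliott and R{\o}rdam]{The automorphism group of a simple $C^*$-algebra and a question of Elliott and R{\o}rdam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elliott and R{\o}rdam asked whether $\Inn(\A)/\Inn_0(\A)$ is totally disconnected for every simple, unital $C^*$-algebra $\A$. We show that the answer is no. Every separable real Fr\'echet space is a direct factor of this group for some simple, separable, unital, $\cZ$-stable $\A$ with a unique tracial state. Our examples absorb the universal UHF algebra, and for algebras that do so there are no other connected direct factors. On the other hand, if a simple, separable, unital, $\cZ$-stable $C^*$-algebra $\A$ satisfies the Universal Coefficient Theorem (UCT), then the group is an inverse limit of discrete quotients of $K_1(\A)$. This requires neither nuclearity nor exactness.
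\end{abstract}
\maketitle

\section{Introduction}

Let $\A$ be a unital $C^*$-algebra, let $U(\A)_0$ be the identity component of its unitary group $U(\A)$, and give $\mathrm{Aut}(\A)$ the point-norm topology. We write $\Inn(\A)$ and $\Inn_0(\A)$ for the closures of $\Ad(U(\A))$ and $\Ad(U(\A)_0)$. Both are normal in $\mathrm{Aut}(\A)$, and our subject is the topological group
\[
\G(\A)=\Inn(\A)/\Inn_0(\A).
\]

For simple, unital AT algebras of real rank zero, Elliott and R{\o}rdam \cite{ER} proved that $\Inn_0(\A)$ is topologically simple and that $\G(\A)$ is totally disconnected. They asked whether each conclusion holds for all simple, unital $C^*$-algebras (see the introduction of \cite{NR2}). Robert \cite{Ro} answered the first question positively. To our knowledge the second has remained open.

The closest results are those of Ng and Ruiz, who obtained an isomorphism of topological groups
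\begin{equation}\label{e:formula}
\G(\A)\cong\varprojlim_n \frac{K_1(\A)}{H_{[1]}(G_n,K_1(\A))}.
\end{equation}
Here $\{G_n\}$ is any increasing sequence of finitely generated subgroups of $K_0(\A)$ that contain $[1]$ and have union $K_0(\A)$,
\[
H_{[1]}(G,K_1(\A))=\{\gamma([1]) : \gamma\in\mathrm{Hom}(G,K_1(\A))\},
\]
and the quotients are discrete. In \cite{NR1} they proved \eqref{e:formula} for simple, separable, nuclear UCT algebras that are purely infinite or tracially AI. In \cite{NR2} they extended it to $\cZ$-stable algebras whose tensor products with UHF algebras of infinite type are simple, separable, nuclear, tracially AI and satisfy the UCT. Their proofs rely on classification theory. That theory now covers all simple, separable, unital, nuclear, $\cZ$-stable UCT algebras (see \cite{CGSTW}), but it depends on nuclearity.

In this paper we answer the second question negatively. For every separable real Fr\'echet space $E$, we construct a simple, separable, unital $C^*$-algebra $\A_E$ with a unique tracial state such that $E$ is a direct factor of $\G(\A_E)$ (Theorem \ref{t:main}). Taking $E=\mathbb{R}$ gives a flow of approximately inner automorphisms that lies outside $\Inn_0(\A_E)$ at every nonzero time. The algebra $\A_E$ absorbs the universal UHF algebra $\cQ$, so it is $\cZ$-stable. Among $\cQ$-stable algebras the result is optimal, because every connected direct factor of $\G(\A)$ is then a Fr\'echet space.

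We also show that the failure comes from the UCT. Formula \eqref{e:formula} holds for every simple, separable, unital UCT algebra that is $\cZ$-stable, or is purely infinite, or has stable rank one and torsion free $K_0$ or $K_1$ (Theorem \ref{t:uct}). The proof uses no classification theory. The following algebras are covered.
\begin{itemize}
\item[(1)] All simple, separable, unital, nuclear, $\cZ$-stable UCT algebras, including those of \cite{NR2}.
\item[(2)] $\B\otimes\cZ$, for any simple, separable, unital UCT algebra $\B$.
\item[(3)] Simple, unital AH algebras with diagonal connecting maps and torsion free $K_0$. These have stable rank one \cite{EHT} and need not be $\cZ$-stable.
\item[(4)] $C^*_r(\mathbb{F}_n)$ for $n\ge2$ (see \cite{Cu2,DHR}). Here $K_0=\Z[1]$, so $\Inn=\Inn_0$.
\end{itemize}

Several of our tools have a history. Combining excision of pure states \cite{AAP} with finite dimensional compressions is familiar from work such as \cite{MS}. The link between approximate commutation and $KK$-theory appears, for instance, in \cite{IM,Wi}. Using Kazhdan projections to isolate finite dimensional representations, or to obstruct $K$-theoretic formulas, goes back to \cite{Wa,Sk,HLS}; see \cite{NB} for its use in the hyperfinite $\mathrm{II}_1$ factor. Lemma \ref{l:estimate} is a variant of Exel's trace formula \cite{Ex}. The main new ingredient is Lemma \ref{l:rigid}, by which the $K_1$-class of an almost central unitary can be read off in corners of arbitrarily small trace.

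Section \ref{s:central} constructs approximately central unitaries with prescribed $K_1$-class from the UCT. Section \ref{s:kazhdan} constructs $\A_E$ and bounds the winding numbers of its approximately central unitaries. Section \ref{s:results} derives the results on $\G(\A)$.

\section{Approximately central unitaries and Property (C)}\label{s:central}

\subsection{Notation} Tensor products are minimal, $[a,b]=ab-ba$, and traces are extended to matrix algebras without normalization. For a finite set $\F\subseteq\A$ and $\epsilon>0$, a unitary $u\in\A$ is \emph{$(\F,\epsilon)$-central} if $\norm{[u,a]}<\epsilon$ for all $a\in\F$. We let $V(\F,\epsilon)\subseteq K_1(\A)$ be the set of classes of such unitaries.

We call $\A$ \emph{$K_1$-bijective} if $U(\A)/U(\A)_0\to K_1(\A)$ is bijective. This holds if $\A$ is $\cZ$-stable \cite{Ji}, is simple and purely infinite \cite{Cu1}, or has stable rank one \cite{Ri}. It also holds for the unitization of a $\cZ$-stable algebra \cite{Hua}.

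The first lemma is implicit in \cite{ER,NR1}.

\begin{lemma}\label{l:completion}
Let $\A$ be separable, unital and $K_1$-bijective. The sets $V(\F,\epsilon)$ form a neighbourhood basis at $0$ for a group topology on $K_1(\A)$. The map $[u]\mapsto\Ad(u)\,\Inn_0(\A)$ identifies $\G(\A)$ with the Hausdorff completion of $K_1(\A)$ in this topology.
\end{lemma}

\begin{proof}
The map is a homomorphism with dense range. So $\G(\A)$ is an abelian Polish group, and in particular it is complete. The images of the open sets $O=\{\beta\in\Inn(\A):\norm{\beta(a)-a}<\epsilon \text{ for } a\in\F\}$ form a neighbourhood basis at its identity. Since $O$ is open, the coset $\Ad(u)\,\Inn_0(\A)$ meets $O$ if and only if $\Ad(uw)\in O$ for some $w\in U(\A)_0$. This says exactly that $[u]\in V(\F,\epsilon)$.
\end{proof}

\begin{definition}[\cite{NR1}]
A $K_1$-bijective algebra $\A$ has \emph{Property (C)} if for all $\F$ and $\epsilon$ there is a finitely generated subgroup $G\subseteq K_0(\A)$ containing $[1]$ with $H_{[1]}(G,K_1(\A))\subseteq V(\F,\epsilon)$.
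\end{definition}

\begin{theorem}[{\cite[Theorem 2.7 of the arXiv version]{NR1}}]\label{t:NR}
If $\A$ is separable, unital, $K_1$-bijective and has Property (C), then \eqref{e:formula} holds.
\end{theorem}

\subsection{Dimension drop algebras} Put $\I_0=C_0(0,1)$, and for $m\ge2$ put
\[
\I_m=\{f\in C_0((0,1],\M_m): f(1)\in\mathbb{C}1\}.
\]
Then $K_1(\I_m)=\Z/m\Z$. For a finitely generated abelian group $G$, fix a decomposition $G=\bigoplus_j\Z/m_j\Z$ and put $\I_G=\bigoplus_j\I_{m_j}$, so that $K_1(\I_G)=G$.

\begin{lemma}\label{l:drop}
Let $\B$ be a separable $C^*$-algebra. Every homomorphism $\gamma:K_1(\I_m)\to K_1(\B)$ is induced by a $*$-homomorphism $\psi:\I_m\to\M_q(\B)$ for some $q$. If $\B$ is $\cZ$-stable, one can take $q=1$.
\end{lemma}

\begin{proof}
For $m=0$, use the definition of $K_1$ and, in the $\cZ$-stable case, \cite{Ji,Hua}. Let $m\ge2$. Every element of $KK(\I_m,\B)$ is the class of a $*$-homomorphism into some $\M_q(\B)$ \cite{DL,Lo}. The UCT for $\I_m$ then gives $\psi$. After enlarging $q$, we may assume that $q>1$ and $q\equiv1 \pmod m$.

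Let $h\in\M_m\otimes\M_m$ be the projection onto the antisymmetric tensors, so that $e^{i\pi h}$ is the flip. For $f\in\I_m$ and $(s,t)\in[0,1]^2\setminus\{(1,1)\}$, set
\[
\Delta(f)(s,t)=\Ad\Big(\exp\Big(i\pi h\,\frac{1-s}{2-s-t}\Big)\Big)\big(1\otimes f(st)\big).
\]
This extends continuously to $(1,1)$, because $f(1)$ is scalar. It vanishes when $st=0$, and $\Delta(f)(1,t)=1\otimes f(t)$, $\Delta(f)(s,1)=f(s)\otimes1$. Thus $\Delta:\I_m\to\I_m\otimes\I_m$ is a $*$-homomorphism with $(\mathrm{ev}_1\otimes\id)\Delta=\id$. Consider
\[
\psi_1=(\id\otimes\psi)\Delta:\I_m\to\I_m\otimes\M_q\otimes\B\subseteq\cZ_{m,q}\otimes\B,
\]
where $\cZ_{m,q}$ is the algebra of $f\in C([0,1],\M_m\otimes\M_q)$ with $f(0)\in\M_m\otimes1$ and $f(1)\in1\otimes\M_q$. We have $(\mathrm{ev}_1\otimes\id)\psi_1=\psi$.

Since $m$ and $q$ are coprime, $\cZ_{m,q}$ embeds unitally in $\cZ$, and the unital maps $\mathbb{C}\to\cZ_{m,q}\to\cZ$ are $KK$-equivalences \cite{JS}. Use them to identify the three groups $K_1(\B)$, $K_1(\cZ_{m,q}\otimes\B)$ and $K_1(\cZ\otimes\B)$. Then $\mathrm{ev}_1\otimes\id$ induces multiplication by $q$, so $qK_1(\psi_1)=\gamma$. As $mK_1(\psi_1)=0$, we get $K_1(\psi_1)=\gamma$. Hence every homomorphism $\Z/m\Z\to K_1(\cZ\otimes\B)$ is induced by a $*$-homomorphism $\I_m\to\cZ\otimes\B$. This proves the last assertion.
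\end{proof}

\begin{definition}\label{d:class}
Let $\mathcal{C}$ be the class of infinite dimensional, simple, separable, unital $C^*$-algebras $\A$ satisfying one of the following:
\begin{itemize}
\item[(i)] $\A$ is $\cZ$-stable;
\item[(ii)] $\A$ is purely infinite;
\item[(iii)] $\A$ has stable rank one, and $K_0(\A)$ or $K_1(\A)$ is torsion free.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:hereditary}
Let $\A\in\mathcal{C}$, let $\B\subseteq\A$ be a nonzero hereditary subalgebra, let $G\subseteq K_0(\A)$ be a finitely generated subgroup, and let $k\ge1$. Every homomorphism $\gamma:G\to K_1(\A)$ is induced by a $*$-homomorphism $\M_k(\I_G)\to\B\subseteq\A$.
\end{lemma}

\begin{proof}
Suppose that $G$ has $r$ cyclic summands. By Glimm's lemma, $\B$ contains a copy of $\M_{kr}(\B_0)$ whose corner $\B_0$ is a nonzero hereditary subalgebra of $\A$. Since $\B_0$ is full, $K_1(\B_0)\to K_1(\A)$ is an isomorphism. So it suffices to realize the restriction of $\gamma$ to each summand $\Z/m\Z$ by a $*$-homomorphism $\I_m\to\B_0$.

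In case (i), $\B_0$ is $\cZ$-stable \cite[Corollary 3.1]{TW}, and Lemma \ref{l:drop} applies. In case (ii), shrink $\B_0$ to a corner of $\A$. It then contains isometries $s_1,\dots,s_q$ with orthogonal ranges, and we compose the map of Lemma \ref{l:drop} with $(b_{ij})\mapsto\sum s_ib_{ij}s_j^*$. In case (iii), either $m=0$ or $\gamma$ vanishes on the summand. If $m=0$, the unitization of $\B_0$ has stable rank one, so each class is represented by a unitary in $1+\B_0$.
\end{proof}

\subsection{From Kasparov modules to unitaries}

\begin{lemma}\label{l:kk}
Let $\A$ be a separable, unital $C^*$-algebra satisfying the UCT. Let $\pi$ be a faithful, unital representation on a separable Hilbert space $\cH$ with $\pi(\A)\cap\K(\cH)=0$. Given $\F$ and $\epsilon$, there exist a finitely generated subgroup $G\subseteq K_0(\A)$ containing $[1]$, an integer $k$, a finite rank projection $P_0$, and a unitary
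\[
U\in1+P_0\K(\cH)P_0\otimes\M_k(\I_G)
\]
such that $[U]=[1]$ in $K_1(\I_G)=G$ and $\norm{[U,\pi(a)\otimes1]}<\epsilon$ for all $a\in\F$.
\end{lemma}

\begin{proof}
Take $\{G_n\}$ as in \eqref{e:formula}. By Lemma \ref{l:drop}, there is an inductive system of algebras $\J_n=\M_{k(n)}(\I_{G_n})$ whose connecting maps induce the inclusions $G_n\subseteq G_{n+1}$. Its limit $\J$ is separable and nuclear, and $K_1(\J)=K_0(\A)$. By the UCT \cite{RS}, some $\xi\in KK^1(\A,\J)$ induces the identity map $K_0(\A)\to K_1(\J)$.

Represent $\xi$ by a unital representation $\rho$ of $\A$ on a Hilbert $\J$-module $\mathcal{E}$, together with a self-adjoint operator $S$ such that $S^2-S$ and all $[S,\rho(a)]$ lie in $\K(\mathcal{E})$. By adding a degenerate module and using the stabilization theorem, we may take $\mathcal{E}=\cH\otimes\J$. The unitary $e^{2\pi iS}\in1+\K(\mathcal{E})$ represents $\xi_*[1]$, up to a sign that we remove by replacing $S$ with $1-S$.

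Let $\{e_n\}$ be an approximate unit of $\K(\mathcal{E})$ that is quasicentral for $\rho(\A)$, and put $S_n=(1-e_n)S(1-e_n)$. Then $S_n-S\in\K(\mathcal{E})$, and
\[
\norm{[S_n,\rho(a)]}\le2\norm{S}\,\norm{[e_n,\rho(a)]}+\norm{(1-e_n)[S,\rho(a)](1-e_n)}\to0 .
\]
So the unitaries $e^{2\pi iS_n}\in1+\K(\mathcal{E})$ have class $[1]$ and asymptotically commute with $\rho(\A)$.

Since $\J$ is nuclear, $\rho\oplus(\pi\otimes1)$ is approximately unitarily equivalent to $\pi\otimes1$ \cite[Theorem 6]{Ka}. Conjugating $e^{2\pi iS_n}\oplus1$ for a large $n$ therefore gives a unitary in $1+\K(\cH)\otimes\J$ of class $[1]$ whose commutators with $\pi(\F)\otimes1$ have norm less than $\epsilon/2$. Approximate it by the image of a unitary $U\in1+P_0\K(\cH)P_0\otimes\J_l$. After increasing $l$, the commutators have norm less than $\epsilon$ already in $\K(\cH)\otimes\J_l$. The class of $U$ is $[1]$ because $G_l\to K_0(\A)$ is injective.
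\end{proof}

\begin{theorem}\label{t:propC}
Every $\A\in\mathcal{C}$ that satisfies the UCT has Property (C).
\end{theorem}

\begin{proof}
Let $\F=\F^*$ and $\epsilon$ be given. An irreducible representation $\pi$ of $\A$ satisfies the hypotheses of Lemma \ref{l:kk}. Take $G,k,P_0,U$ from that lemma for $\F$ and $\epsilon/2$. Given $\gamma:G\to K_1(\A)$, we show that $\gamma([1])\in V(\F,\epsilon)$.

Choose a finite rank projection $P\ge P_0$ with $(1-P)\pi(a)P_0=0$ for $a\in\F$. Let $\eta_1,\dots,\eta_d$ be an orthonormal basis of $P\cH$, and write $a_P\in\M_d$ for $P\pi(a)P$. By Kadison transitivity there are $x_i\in\A$ with $\pi(x_i)\eta_1=\eta_i$. Let $x$ be the row $(x_1,\dots,x_d)$, and let $\omega$ be the pure state defined by $\eta_1$. The $(i,j)$ entry of $a_P$ is then $\omega(x_i^*ax_j)$.

By excision \cite[Proposition 2.2]{AAP}, there are positive elements $e_n\in\A$ of norm one with $\norm{e_n(a-\omega(a))e_n}\to0$ for all $a\in\A$. Let $\B_n$ be the hereditary subalgebra generated by $(e_n-\frac12)_+$. Each $b\in\B_n$ equals $e_nb'$ for some $b'$ with $\norm{b'}\le2\norm{b}$. Hence, for all $a\in\A$ and all bounded sequences $y_n,y_n'\in\M_d(\B_n)$,
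\begin{equation}\label{e:excise}
\norm{y_n(x^*ax-a_P)y_n'}\to0 .
\end{equation}
By Lemma \ref{l:hereditary}, choose $\psi_n:\M_k(\I_G)\to\B_n$ inducing $\gamma$, and put
\[
T_n=(\id\otimes\psi_n)(U-1)\in\M_d(\B_n),\qquad s_n=1+xT_nx^*\in\A .
\]
The unitary $1+T_n$ has class $\gamma([1])$. By \eqref{e:excise} with $a=1$,
\[
s_n^*s_n=1+x(T_n+T_n^*+T_n^*T_n)x^*+o(1)=1+o(1),
\]
and likewise $s_ns_n^*=1+o(1)$. So for large $n$ there are unitaries $w_n\in\A$ with $\norm{w_n-s_n}\to0$.

Factor the normal element $T_n$ as $y_ny_n'$, where $y_n,y_n'\in C^*(T_n)$ have norm at most $\sqrt2$. Invertible elements $1+bc$ and $1+cb$ have the same class in $K_1$. So $s_n=1+(xy_n)(y_n'x^*)$ has the same class as $1+y_n'x^*xy_n=1+T_n+o(1)$. Thus $[w_n]=\gamma([1])$ for large $n$.

Now let $a\in\F$. Expanding and applying \eqref{e:excise} to each term gives
\[
\norm{(ax-xa_P)T_n}^2=\norm{T_n^*\big((a^*a)_P-a_P^*a_P\big)T_n}+o(1).
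\]
The norm on the right is zero, since $(a^*a)_P-a_P^*a_P=P\pi(a)^*(1-P)\pi(a)P$ and $T_n=P_0T_n$. The same argument applies to $a^*$ and $T_n^*$. Therefore
\[
[a,s_n]=x[a_P,T_n]x^*+o(1).
\]
We have $\norm{[a_P,T_n]}\le\epsilon/2$. Write $[a_P,T_n]=b_nc_n$ with $b_n,c_n\in\M_d(\B_n)$ of norm at most $\sqrt{\epsilon/2}$. By \eqref{e:excise}, both $\norm{xb_n}^2$ and $\norm{c_nx^*}^2$ are at most $\epsilon/2+o(1)$. Hence $w_n$ is $(\F,\epsilon)$-central for large $n$.
\end{proof}

\section{Kazhdan projections and winding maps}\label{s:kazhdan}

\subsection{A subalgebra of the hyperfinite factor} The group $\Lambda=SL_3(\Z)\ltimes\Z^3$ has property (T) \cite{BHV}. So $C^*(\Lambda)$ contains the Kazhdan projection $p$, which acts in every unitary representation as the projection onto the invariant vectors.

For $n\ge1$, the characters of $\Z^3$ of order exactly $2^n$ form one $SL_3(\Z)$-orbit, of size $k_n=7\cdot8^{n-1}$. Let $\pi_n:\Lambda\to U(\M_{k_n})$ be the representation on $\ell^2$ of this orbit in which $\Z^3$ acts diagonally and $SL_3(\Z)$ acts by permutations. An operator commuting with $\pi_n$ is diagonal and constant, so $\pi_n$ is irreducible. The $\pi_n$ are pairwise inequivalent, since their dimensions differ.

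Let $\mathcal{R}$ be the hyperfinite $\mathrm{II}_1$ factor, with trace $\tau$. Put $m_n=2^nk_n=14\cdot16^{n-1}$ for $n\ge1$, and put $m_0=k_0=1$. Choose projections $e_n\in\mathcal{R}$ with $\tau(e_n)=1/m_n$ for $n\ge0$. Choose also partial isometries in $\mathcal{R}$ as follows.
\begin{itemize}
\item[(1)] $f_{n,i}$, for $n\ge1$ and $1\le i\le k_n$, with $f_{n,i}^*f_{n,i}=e_n$ and with range projections that are mutually orthogonal and sum to $1$. This is possible because $\sum_{n\ge1} k_n/m_n=1$.
\item[(2)] $g_{n,j}$, for $n\ge0$ and $1\le j\le m_{n+1}/m_n$, with $g_{n,j}^*g_{n,j}=e_{n+1}$ and $\sum_jg_{n,j}g_{n,j}^*=e_n$.
\end{itemize}
For $s\in\Lambda$ and $1\le j\le16$, define
\[
\varrho(s)=\sum_{n\ge1}\sum_{i,i'\le k_n}\pi_n(s)_{ii'}f_{n,i}f_{n,i'}^*,\qquad
W_j=\sum_{n\ge1}\sum_{i\le k_n}f_{n,i}\,g_{n,j}\,f_{n+1,i}^* .
\]
These sums converge strongly. The map $\varrho$ is a unitary representation. Each $W_j$ is a partial isometry, because its summands have orthogonal sources and orthogonal ranges. Let $\D\subseteq\mathcal{R}$ be the separable, unital $C^*$-algebra generated by all $\varrho(s)$, $W_j$, $f_{n,i}$ and $g_{n,j}$.

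For $n\ge1$, let $\Omega_n$ be the column with entries $k_n^{-1/2}f_{n,i}$, and put
\[
q_n=\sum_if_{n,i}f_{n,i}^*\in\D,\qquad z_n=\Omega_n\Omega_n^*\in\D\otimes\M_{k_n}.
\]
Since $\Omega_n^*\Omega_n=e_n$, the element $z_n$ is a projection, and
\begin{equation}\label{e:traces}
z_n\le q_n\otimes1,\qquad\tau(q_n)=2^{-n},\qquad\tau(z_n)=1/m_n .
\end{equation}

\begin{lemma}\label{l:rigid}
For $0<\delta<1/100$, there exist a finite set $\F\subseteq\D$ and $\epsilon>0$ with the following property. Let $\A$ be a $C^*$-algebra containing $\D$ unitally, let $u\in\A$ be an $(\F,\epsilon)$-central unitary, and put $u^{(n)}=z_n(u\otimes1)z_n$. Then for every $n\ge1$,
\begin{itemize}
\item[(1)] $u^{(n)}$ is within $\delta$ of a unitary of $z_n(\A\otimes\M_{k_n})z_n$, and
\item[(2)] $[u]=m_n[u^{(n)}+1-z_n]$ in $K_1(\A)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Schur's lemma, $\pi_l\otimes\overline{\pi}_n$ has no invariant vectors when $l\ne n$. When $l=n$, its invariant vectors are the multiples of $\sum_i\varepsilon_i\otimes\varepsilon_i$, where $\{\varepsilon_i\}$ is the standard basis. Cutting by each $q_l\otimes1$, we find that
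\[
z_n=(\varrho\otimes\overline{\pi}_n)(p).
\]
If $p$ is within $\eta$ of a finite sum $\sum_sc_ss$ in $C^*(\Lambda)$, it follows that
\begin{equation}\label{e:robust1}
\norm{[u\otimes1,z_n]}\le2\eta+\sum_s|c_s|\,\norm{[u,\varrho(s)]}\qquad\text{for all }n\ge1 .
\end{equation}

Put $\Omega_0=z_0=1$ and $v_{n,j}=\Omega_ng_{n,j}\Omega_{n+1}^*$ for $n\ge0$. Then $v_{n,j}^*v_{n,j'}=\delta_{jj'}z_{n+1}$ and $\sum_jv_{n,j}v_{n,j}^*=z_n$. For $n\ge1$, let $S_n:\mathbb{C}^{k_{n+1}}\to\mathbb{C}^{k_n}$ be the projection onto the first $k_n$ coordinates. For $i\le k_n$ we have $W_jf_{n+1,i}=f_{n,i}g_{n,j}$. Hence $(W_j\otimes S_n)\Omega_{n+1}=8^{-1/2}\Omega_ng_{n,j}$, and so $v_{n,j}=\sqrt8\,(W_j\otimes S_n)z_{n+1}$. Therefore
\begin{equation}\label{e:robust2}
\norm{(u\otimes1)v_{n,j}-v_{n,j}(u\otimes1)}\le\sqrt8\,\big(\norm{[u,W_j]}+\norm{[u\otimes1,z_{n+1}]}\big).
\end{equation}

Take $\eta=\delta/100$. Let $\F$ consist of the finitely many $\varrho(s)$ occurring in \eqref{e:robust1}, the $W_j$, and the entries of the $v_{0,j}$. For small enough $\epsilon$, the left sides of \eqref{e:robust1} and \eqref{e:robust2} are less than $\delta$ for all $n\ge0$ and all $j$.

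Both $u^{(n)*}u^{(n)}$ and $u^{(n)}u^{(n)*}$ then lie between $(1-\delta^2)z_n$ and $z_n$. This gives (1), and shows that the inverse of $u^{(n)}$ in the corner has norm at most $2$.

Let $V_n$ be the block row $(v_{n,j})_j$, which has at most $16$ entries. Then $V_nV_n^*=z_n$, and $V_n^*V_n$ is the direct sum of $m_{n+1}/m_n$ copies of $z_{n+1}$. Moreover, $V_n^*u^{(n)}V_n$ is within $4\delta<1/2$ of the direct sum of $m_{n+1}/m_n$ copies of $u^{(n+1)}$. Hence
\[
[u^{(n)}+1-z_n]=\frac{m_{n+1}}{m_n}\,[u^{(n+1)}+1-z_{n+1}] .
\]
Since $u^{(0)}=u$, assertion (2) follows by induction.
\end{proof}

\subsection{Winding maps} For the rest of this section, fix a separable real Fr\'echet space $E$, seminorms $p_1\le p_2\le\cdots$ defining its topology, and a countable dense subgroup $\Gamma\subseteq E$. We regard $\Gamma$ as a discrete group.

Let $\Gamma$ act on a unital $C^*$-algebra $\fP$ with an invariant tracial state $\tau$. Write $u_t$, $t\in\Gamma$, for the canonical unitaries of $\fP\rtimes\Gamma$, and write $\tau$ also for the dual trace. Call $y$ \emph{finitely supported} if it is a finite sum $\sum_ty_tu_t$ with $y_t\in\M_k(\fP)$. If such a $y$ is invertible, set
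\[
\phi_\tau(y)=\sum_t\big(\mathrm{Re}\,\tau(y^{-1}y_tu_t)\big)\,t\in E .
\]
This is a vector-valued form of the winding number used by Connes \cite{Co}.

\begin{lemma}\label{l:winding}
The map $\phi_\tau$ induces a homomorphism $\phi_\tau:K_1(\fP\rtimes\Gamma)\to E$ with $\phi_\tau([u_t])=t$.
\end{lemma}

\begin{proof}
For $\lambda\in E^*$, let $\partial_\lambda$ be the generator of the trace preserving flow $au_t\mapsto e^{i\theta\lambda(t)}au_t$. Then
\begin{equation}\label{e:winding}
\lambda(\phi_\tau(y))=\mathrm{Im}\,\tau(y^{-1}\partial_\lambda y).
\end{equation}
Along a linear path of finitely supported invertibles, the derivative of $\tau(y^{-1}\partial_\lambda y)$ is $\tau(\partial_\lambda(y^{-1}\dot y))=0$. Finitely supported invertibles are dense among the invertibles, and two homotopic ones are joined by a piecewise linear path of such elements. Since $E^*$ separates points, $\phi_\tau$ is homotopy invariant. It is clearly additive over direct sums, and $\phi_\tau(u_t)=t$.
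\end{proof}

Let $L_j=\{\lambda\in E^*:|\lambda|\le p_j\}$. This is a convex set, compact and metrizable in the weak* topology, and $p_j(t)=\max_{\lambda\in L_j}\lambda(t)$. With $\mathbb{D}$ the closed unit disc, let $E$ act on
\[
X=\prod_{j\ge1}(L_j\times\mathbb{D})\qquad\text{by}\qquad t\cdot(\lambda_j,\zeta_j)_j=(\lambda_j,e^{i\lambda_j(t)}\zeta_j)_j .
\]
Put $\alpha_t(f)(x)=f(t\cdot x)$ for $f\in C(X)$, and regard the coordinates $\zeta_j$ as elements of $C(X)$. The action $\alpha$ is point-norm continuous. Indeed, $\norm{\alpha_t(\zeta_j)-\zeta_j}\le p_j(t)$, and $C(X)$ is generated by the $\zeta_j$ and the invariant functions.

Let $\nu$ be the product of probability measures of full support on the $L_j$ and normalized area measure on the discs. It is invariant and has full support.

\begin{lemma}\label{l:estimate}
Let $\fC$ be a unital $C^*$-algebra with a tracial state $\tau_{\fC}$ and the trivial action. Put $\fN=(C(X)\otimes\fC)\rtimes\Gamma$ and $\tau=\nu\otimes\tau_{\fC}$. If $w\in U(\fN)$ and $\eta=\norm{[w,\zeta_j]}<1/2$, then $p_j(\phi_\tau([w]))\le2\eta$.
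\end{lemma}

\begin{proof}
Fix $\lambda\in L_j$. Let $E$ act on $Y=[0,1]\times\mathbb{T}$ by $t\cdot(r,z)=(r,e^{ir\lambda(t)}z)$. Send $(r,z)$ to the point of $X$ whose $j$th coordinate is $(r\lambda,z)$ and whose other coordinates are $(0,0)$. This map is equivariant, so it induces
\[
\Theta:\fN\to\fN'=(C(Y)\otimes\fC)\rtimes\Gamma .
\]
Let $\tau'$ be the trace on $\fN'$ determined by $\tau_{\fC}$ and Haar measure on $\{1\}\times\mathbb{T}$.

The space $X$ contracts equivariantly to a fixed point: shrink the discs, and then the $L_j$. So the inclusion $\fC\otimes C^*(\Gamma)\to\fN$ is a homotopy equivalence. The traces $\tau$ and $\tau'\Theta$ agree on this subalgebra, and therefore $\phi_\tau=\phi_{\tau'}\circ K_1(\Theta)$.

The element $v=\Theta(\zeta_j)$ is a unitary, and $v^*u_tv=e^{ir\lambda(t)}u_t$, where $r$ denotes the central coordinate function. The flow $\sigma$ on $\fN'$ given by $\sigma_\theta(au_t)=e^{i\theta r\lambda(t)}au_t$ thus satisfies $\sigma_1=\Ad(v^*)$.

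Let $\eta<\eta'<1/2$. Choose a finitely supported invertible $y$ so close to $\Theta(w)$ that it has the same class and $\norm{y^{-1}\sigma_1(y)-1}<\eta'$. Then $\ell=\log(y^{-1}\sigma_1(y))$ has norm at most $-\log(1-\eta')\le2\eta'$. Let $c$ be the loop of invertibles obtained by following the path $y^{-1}\sigma_\theta(y)$ and then the path $e^{(1-\theta)\ell}$, for $0\le\theta\le1$. Since $\tau'$ is $\sigma$-invariant and is supported at $r=1$,
\[
\int\tau'(c^{-1}\dot c)=\tau'(y^{-1}\partial_\lambda y)-\tau'(\ell).
\]

At $r=0$ the flow $\sigma$ is trivial, so $c$ takes values in $1+\mathfrak{K}$, where $\mathfrak{K}\subseteq\fN'$ is the kernel of restriction to $r=0$. Viewing $v$ as the generator of a crossed product by $\Z$, we have
\[
\mathfrak{K}\cong C_0\big((0,1],\fC\otimes C^*(\Gamma)\big)\rtimes\Z .
\]
The coefficient algebra is contractible, so $K_0(\mathfrak{K})=0$ by the Pimsner--Voiculescu sequence. By Bott periodicity, $c$ is stably null-homotopic. The integral above is a homotopy invariant \cite{HS}, so it vanishes. By \eqref{e:winding}, $|\lambda(\phi_\tau([w]))|\le\norm{\ell}\le2\eta'$. Now let $\eta'\to\eta$ and take the maximum over $\lambda\in L_j$.
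\end{proof}

\subsection{The algebra $\A_E$} Give $\fP_1=C(X)\otimes\D$ the faithful trace $\nu\otimes\tau$, and give $\fP_2=C^*_r(\mathbb{F}_2)$ its canonical trace. Let $(\fP,\tau)$ be their reduced free product. Extend $\alpha$ to a continuous, trace preserving action of $E$ on $\fP\otimes\cQ$ that is trivial on $\D$, $\fP_2$ and $\cQ$. Define
\[
\A_E=(\fP\otimes\cQ)\rtimes\Gamma=(\fP\rtimes\Gamma)\otimes\cQ,\qquad\B=(\fP_1\otimes\cQ)\rtimes\Gamma\subseteq\A_E .
\]

\begin{lemma}\label{l:simple}
The algebra $\A_E$ is simple and has a unique tracial state.
\end{lemma}

\begin{proof}
The algebra $\fP_1$ contains the trace zero unitary $2q_1-1$, and $\fP_2$ contains unitaries $b,c$ with $\tau(b)=\tau(c)=\tau(b^*c)=0$. By Avitzour's theorem \cite{Av}, $\fP$ is simple and $\tau$ is its only tracial state.

Let $0\ne t\in\Gamma$. For some $j$ there is $\lambda\in L_j$ with $0<\lambda(t)<2\pi$, so $\alpha_t\ne\id$. Suppose that $\xi\in L^2(\fP,\tau)$ satisfies $\xi b=\alpha_t(b)\xi$ for all $b\in\fP$. Then $\xi$ commutes with $\fP_2$. The $\fP_2$-bimodule $L^2(\fP)\ominus L^2(\fP_2)$ is a multiple of $L^2(\fP_2)\otimes L^2(\fP_2)$, and all nontrivial conjugacy classes of $\mathbb{F}_2$ are infinite. So $\xi$ is a scalar, and hence $\xi=0$.

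In particular, $\alpha_t$ is outer on $\fP$ for each $t\ne0$. So $\fP\rtimes\Gamma$ is simple by Kishimoto's theorem \cite{Ki}. If $\sigma$ is a tracial state on it, then $\sigma|_{\fP}=\tau$, and $|\sigma(au_t)|\le\norm{a}_2$ for $a\in\fP$. Thus $\sigma(au_t)=\tau(a\xi)$ for some $\xi\in L^2(\fP,\tau)$. The trace identity gives $\xi b=\alpha_t(b)\xi$, so $\sigma(au_t)=0$ for $t\ne0$. Tensoring with $\cQ$ preserves both conclusions.
\end{proof}

\begin{lemma}\label{l:corner}
For every $a\in\A_E$, we have $\mathrm{dist}(q_naq_n,\B)\to0$.
\end{lemma}

\begin{proof}
The algebra $\fP$ is densely spanned by $\fP_1$ and the elements $bcb'$, where $b,b'\in\fP_1$ and $c$ is a reduced word beginning and ending in $\fP_2$. Since $q_n$ commutes with $\cQ$ and with the $u_t$, it suffices to show that $\norm{q_nbcb'q_n}\to0$.

Let $P$ be the projection of $L^2(\fP)$ onto the closed span of $1$ and the reduced words beginning in $\fP_2$. Then $PdP=\tau(d)P$ for $d\in\fP_1$, and $(1-P)c(1-P)=0$. The first identity gives $\norm{q_nbP}^2=\tau(b^*q_nb)\le2^{-n}\norm{b}^2$, and similarly for $Pb'q_n$. The second gives $c=Pc+(1-P)cP$. Hence
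\[
\norm{q_nbcb'q_n}\le2\cdot2^{-n/2}\norm{b}\,\norm{c}\,\norm{b'} .\qedhere
\]
\end{proof}

\begin{theorem}\label{t:continuous}
The homomorphism $\phi_\tau:K_1(\A_E)\to E$ is continuous for the topology of Lemma \ref{l:completion}.
\end{theorem}

\begin{proof}
Fix $j$ and $0<\delta<1/100$. Take $\F$ and $\epsilon\le\delta$ from Lemma \ref{l:rigid}, and add $\zeta_j$ to $\F$. Let $u\in\A_E$ be an $(\F,\epsilon)$-central unitary. We show that $p_j(\phi_\tau([u]))\le14\delta$.

By Lemma \ref{l:corner} and \eqref{e:traces}, for some $n$ there is $b\in\fN=z_n(\B\otimes\M_{k_n})z_n$ with $\norm{b-u^{(n)}}<\delta$. By Lemma \ref{l:rigid}(1), $b$ is within $2\delta$ of a unitary of $z_n(\A_E\otimes\M_{k_n})z_n$. So $b$ is invertible in $\fN$, and the unitary $w=b|b|^{-1}\in\fN$ satisfies $\norm{w-u^{(n)}}\le3\delta$. Since $\zeta_j$ commutes with $z_n$,
\[
\norm{[w,\zeta_j]}\le\norm{[u,\zeta_j]}+6\delta\le7\delta .
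\]

Now $\fN=(C(X)\otimes\fC)\rtimes\Gamma$, where $\fC=z_n(\D\otimes\M_{k_n})z_n\otimes\cQ$. By \eqref{e:traces}, $m_n\tau$ restricts to a tracial state on $\fN$ of the form considered in Lemma \ref{l:estimate}. By Lemma \ref{l:rigid}(2) and the definition of the winding map,
\[
\phi_\tau([u])=m_n\,\phi_\tau([w+1-z_n])=\phi_{m_n\tau}([w]),
\]
where the last term is computed in $\fN$. Lemma \ref{l:estimate} gives $p_j(\phi_\tau([u]))\le14\delta$.
\end{proof}

\section{The structure of $\Inn(\A)/\Inn_0(\A)$}\label{s:results}

\subsection{Algebras satisfying the UCT}

\begin{theorem}\label{t:uct}
Let $\A$ be a simple, separable, unital $C^*$-algebra satisfying the UCT. Suppose that $\A$ is $\cZ$-stable, or is purely infinite, or has stable rank one and torsion free $K_0(\A)$ or $K_1(\A)$. Then
\[
\frac{\Inn(\A)}{\Inn_0(\A)}\cong\varprojlim_n\frac{K_1(\A)}{H_{[1]}(G_n,K_1(\A))}
\]
as topological groups. In particular, this group is totally disconnected.
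\end{theorem}

\begin{proof}
For a matrix algebra both sides are trivial. Otherwise $\A$ belongs to $\mathcal{C}$ and is $K_1$-bijective, and Theorems \ref{t:propC} and \ref{t:NR} apply.
\end{proof}

\subsection{Connected direct factors}

\begin{lemma}\label{l:frechet}
Let $\A$ be separable, unital and $\cQ$-stable. Then the identity component of $\G(\A)$ is isomorphic, as a topological group, to a separable real Fr\'echet space.
\end{lemma}

\begin{proof}
The group $K_1(\A)$ is a rational vector space. We claim that $V(\F,\epsilon)$ contains the rational convex hull of $V(\F,\epsilon/2)$.

There is an isomorphism $\Phi:\A\to\A\otimes\cQ$ that is approximately unitarily equivalent to $a\mapsto a\otimes1$ \cite[Theorem 2.2]{TW}. After composing with an inner automorphism, we may assume that $\norm{\Phi(a)-a\otimes1}<\epsilon/4$ for $a\in\F$. Let $u_1,\dots,u_r$ be $(\F,\epsilon/2)$-central, and let $d_1,\dots,d_r\in\cQ$ be orthogonal projections of trace $1/r$. Then $w=\Phi^{-1}(\sum_iu_i\otimes d_i)$ is $(\F,\epsilon)$-central and $r[w]=\sum_i[u_i]$. This proves the claim.

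So the topology of Lemma \ref{l:completion} has a countable basis of symmetric, rationally convex neighbourhoods of $0$. Their Minkowski functionals $\norm{\cdot}_j$ are rational seminorms with values in $[0,\infty]$, and they define the topology. The rational vector space structure and these seminorms extend to the completion $\G(\A)$. Let
\[
\G_0=\{x\in\G(\A):\norm{x}_j<\infty\text{ for all }j\}.
\]
This is an intersection of open subgroups, so it is closed and contains the identity component. It is also a separable rational vector space, complete for a sequence of finite seminorms. Scalar multiplication therefore extends to $\mathbb{R}$, and $\G_0$ is a Fr\'echet space. In particular it is connected, so it equals the identity component.
\end{proof}

\begin{theorem}\label{t:main}
Let $E$ be a separable real Fr\'echet space. There is a simple, separable, unital, $\cQ$-stable $C^*$-algebra $\A_E$ with a unique tracial state such that
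\begin{itemize}
\item[(a)] there is a continuous homomorphism $\alpha:E\to\Inn(\A_E)$ with $\alpha_t\notin\Inn_0(\A_E)$ for every $t\ne0$; and
\item[(b)] $\G(\A_E)\cong E\times H$ as topological groups, for some abelian Polish group $H$.
\end{itemize}
In particular, $\Inn(\A_E)/\Inn_0(\A_E)$ is not totally disconnected when $E\ne0$.

Conversely, if $\A$ is separable, unital and $\cQ$-stable, then every connected direct factor of $\G(\A)$ is isomorphic to a separable real Fr\'echet space.
\end{theorem}

\begin{proof}
The algebra $\A_E$ of Section \ref{s:kazhdan} is separable, unital and $\cQ$-stable, and hence $K_1$-bijective. By Lemma \ref{l:simple}, it is simple and has a unique tracial state.

Since $E$ is abelian, $\alpha$ extends to a continuous action on $\A_E$ that fixes every $u_s$, $s\in\Gamma$. For $t\in\Gamma$ we have $\alpha_t=\Ad(u_t)$. As $\Gamma$ is dense, $\alpha_t\in\Inn(\A_E)$ for all $t\in E$. Let $\iota:E\to\G(\A_E)$ be the resulting continuous homomorphism.

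By Theorem \ref{t:continuous}, Lemma \ref{l:completion} and the completeness of $E$, the map $\phi_\tau$ induces a continuous homomorphism $\overline\phi:\G(\A_E)\to E$. By Lemma \ref{l:winding}, $\overline\phi(\iota(t))=t$ for $t\in\Gamma$, and so for all $t\in E$. This proves (a), and it proves (b) with $H=\ker\overline\phi$.

For the converse, a connected direct factor of $\G(\A)$ is the range of a continuous additive idempotent on the identity component. That component is a Fr\'echet space by Lemma \ref{l:frechet}. The idempotent is then real linear, so its range is a closed subspace.
\end{proof}

\begin{remark}
By Theorem \ref{t:main}, the UCT cannot be removed from Theorem \ref{t:uct}, even for $\cZ$-stable algebras with a unique trace. Simplicity cannot be removed either: by Lemma \ref{l:estimate}, the proof of (a) and (b) also applies to the nuclear UCT algebra $(C(X)\otimes\cQ)\rtimes\Gamma$.

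We have not computed the factor $H$. The algebras $\A_E$ are not nuclear, and we do not know whether $\G(\A)$ is totally disconnected for every simple, unital, nuclear $\A$. By Theorem \ref{t:uct}, a separable, nuclear, $\cZ$-stable counterexample would have to fail the UCT.
\end{remark}

\end{document}
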